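\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm,braket}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ens}{\mathrm{ens}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\QC}{\mathrm{QC}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\PRLsection}[1]{\par\medskip\noindent\textit{#1.---}\ }
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Information Thermodynamics of Thermal Pure States\\ without Locality Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measurement and feedback extract the same work from microscopic thermal equilibrium (MITE) as from the canonical ensemble when a single local measurement is followed by a short local control that uses only nearby outcomes. Here, we prove that for typical thermal pure states of interacting systems, at any positive temperature, these constraints can be replaced by a bound on the size of the quantum circuit. The demon may know the state, measure adaptively, and use unlimited classical communication and computation. For circuits of subexponential size, the work obeys the Sagawa--Ueda bound with an exponentially small error, exceeds the canonical optimum at most subextensively, and agrees with the canonical work after any imperfect on-site measurement. For on-site measurements and decaying thermal correlations, we find the exact range of the equivalence. It holds up to circuit size $e^{S-I_\QC}$, where $S$ is the thermal entropy and $I_\QC$ the acquired information, and larger circuits can extract all the energy above the ground state. For arbitrary MITE states, we also extend the equivalence to repeated local feedback.
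\end{abstract}

\maketitle

\PRLsection{Introduction}
Maxwell's demon extracts work from a system in equilibrium by measuring it and acting on the result. Information thermodynamics bounds this work by the information acquired~\cite{SU,Parrondo}, also under repeated measurement~\cite{YYS22}. These bounds start from a canonical ensemble. A closed many-body system, however, can be in equilibrium while in a pure state, which a suitable unitary would take to the ground state. A second law for such a state holds only for a restricted class of operations, and one would like to know how large that class is.

Much is known in the absence of feedback. A state is in microscopic thermal equilibrium (MITE) if its local reduced states are canonical~\cite{MITE}. Finite-time local control extracts no extensive work from it~\cite{HU25,Chiba}, and the gain from wider classes of control is bounded by an entropy difference~\cite{HU26}. For random states, a fixed unitary extracts no extensive work~\cite{Kaneko}, and counting arguments limit what any circuit of bounded size can do~\cite{Poulin,Brandao,Munson}.

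Nakai, Sugimoto, and Hamazaki~\cite{NSH} recently included feedback. They proved that MITE and the canonical ensemble yield the same work when a local measurement is made once, the control is local and short, and each feedback term depends only on nearby outcomes. They also exhibited a MITE state, built from GHZ triplets, for which distant outcomes give an extensive gain over the canonical optimum. The closest result with unrestricted communication is that of Yada, Yoshioka, and Sagawa~\cite{YYS26}, who showed that Haar-random states and designs yield only subextensive work under local operations and classical communication. It concerns infinite temperature, single-site operations, and entropic work drawn from a bath. It has thus remained open whether ordinary thermal pure states of an interacting closed system need the constraints of Ref.~\cite{NSH}.

In this Letter, we show that they do not. We allow the demon to know the wave function, to apply gates and measurements anywhere, and to choose each of them as an arbitrary function of all earlier outcomes. Only the size of the circuit that is actually executed is limited. For typical thermal pure states, we prove three bounds that hold for all such demons at once, and we locate the circuit size at which the equivalence with the canonical ensemble ends. The GHZ example shows that some MITE states must be excluded from these statements. For the class of all MITE states, we extend the theorem of Ref.~\cite{NSH} to repeated local feedback, a question raised there.

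\PRLsection{Adaptive measurement-and-feedback protocol in closed many-body systems}
We consider $V$ qubits with Hamiltonian $H=\sum_Xh_X$, where $\sum_{X\ni j}\|h_X\|\le J$ for every site $j$ and $\|\cdot\|$ is the operator norm. The energy levels are $E_1\le\cdots\le E_N$ with $N=2^V$, and the bandwidth is $\Delta=E_N-E_1\le2JV$. The canonical state is $\rho_\beta=e^{-\beta H}/Z$ with $0\le\beta<\infty$. The constants $J$ and $\beta$ are fixed as $V\to\infty$, and $\simeq$ denotes equality up to $o(V)$.

A protocol is a finite decision tree. Each step is a measurement $\{m_k\}$, $\sum_km_k^\dagger m_k=\id$, on a nonempty set $Y$ of qubits. A unitary is a step with one outcome. Both $Y$ and $\{m_k\}$ may depend arbitrarily on the earlier outcomes. A step costs $4^{|Y|}$, and the cost $T$ of the protocol is the largest total cost along a branch. For two-qubit gates, $T$ is the circuit size up to a constant factor. Controls generated by few-body Hamiltonians for subexponential times, including those of Ref.~\cite{NSH}, are covered by $T=e^{o(V)}$ (see End Matter).

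Let $K_{\bm k}$ be the product of the operators along the branch with record $\bm k$. As in Ref.~\cite{NSH}, the work extracted from a state $\rho$ is its loss of energy,
\begin{equation}
W_\rho=\Tr[H\rho]-\sum_{\bm k}P_{\bm k}\Tr[H\rho_{\bm k}],
\end{equation}
where $P_{\bm k}=\Tr[K_{\bm k}\rho K_{\bm k}^\dagger]$ and $\rho_{\bm k}=K_{\bm k}\rho K_{\bm k}^\dagger/P_{\bm k}$. The cost of operating the apparatus and memory is not included. The quantum--classical mutual information and the residual entropy are
\begin{equation}
I_\QC=S(\rho)-S_\res,\qquad S_\res=\sum_{\bm k}P_{\bm k}S(\rho_{\bm k}).
\end{equation}

We compare $\rho$ with the random pure state
\begin{equation}
\ket\psi\propto\rho^{1/2}\ket z,\qquad\ket z=\sum_{n=1}^Nz_n\ket n .
\label{state}
\end{equation}
Here, $\{\ket n\}$ is any fixed orthonormal basis, and the $z_n$ are independent standard complex Gaussians or independent uniform phases. For $\rho=\rho_\beta$, this is a canonical thermal pure quantum state~\cite{SS}, which is typically in MITE. For microcanonical $\rho$ and Gaussian $z_n$, it is Haar random in the energy shell. The protocol is chosen \emph{after} $\psi$ is drawn. We write $W$ for the work extracted from $\psi$, and $W_\ens$ for $W_{\rho_\beta}$ under the same protocol. The quantities $P_{\bm k}$, $\rho_{\bm k}$, and $I_\QC$ always refer to the mixed state $\rho$.

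Our main result is a set of bounds on $W$ for general protocols. Its sharpest consequence concerns an on-site measurement on a canonical state with decaying correlations. With arbitrary unitary feedback,
\begin{equation}
\beta W\simeq\beta W_\ens=I_\QC-\chi-D(\rho_f^\ens\Vert\rho_\beta)
\label{main}
\end{equation}
holds as long as $\ln T$ is extensively smaller than $S(\rho_\beta)-I_\QC$, and this range cannot be enlarged in general. Here, $\rho_f^\ens=\sum_{\bm k}P_{\bm k}\rho_{\bm k}$, $\chi=S(\rho_f^\ens)-S_\res$, and $D$ is the relative entropy. The second equality is the identity of Ref.~\cite{NSH}. The new content is the first.

\PRLsection{Work extraction without constraints on locality and communication}
Let $r_{\bm k,1}\ge r_{\bm k,2}\ge\cdots$ be the eigenvalues of $\rho_{\bm k}$. For an integer $R\ge1$, define
\begin{equation}
F_R=\sum_{\bm k}P_{\bm k}\sum_{j\le R}r_{\bm k,j},\quad
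\varepsilon_R=c\left(\sqrt{\frac{TV}{R}}+\delta_\rho\right).
\end{equation}
The weight $F_R$ measures how well the record confines the ensemble to $R$ microstates. The symbol $c$ denotes a universal constant, whose value may grow from line to line. We set $\delta_\rho=\|\rho\|^{1/4}$, except that $\delta_\rho=0$ for random phases in a common eigenbasis of $\rho$ and $H$. For the canonical state, $\delta_\rho$ is exponentially small, because (Sec.~S2)
\begin{equation}
\|\rho_\beta\|\le e^{-aV},\qquad a=\ln(1+e^{-3\beta J}).
\label{purity}
\end{equation}

Fix $\rho$ and an integer $T\ge1$. We prove that there is an exceptional set of $\psi$, of probability at most
\begin{equation}
e^{-TV}+4\exp(-\|\rho\|^{-1/2}),
\label{prob}
\end{equation}
outside which every protocol of cost at most $T$ satisfies
\begin{equation}
|W-W_\rho|\le\Delta\,(F_R+\varepsilon_R)
\label{A}
\end{equation}
for every $R$. The second term of Eq.~\eqref{prob} is absent if $\delta_\rho=0$. Thus, knowing $\psi$ is of no use until the measurements have reduced the number of possible microstates to roughly the circuit size.

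For $\rho=\rho_\beta$ and $T=e^{o(V)}$, take $R=TV^3$. Then $W\simeq W_\ens$ whenever $F_R\to0$. In Sec.~S2, we prove $F_R\to0$ for every $H$ and $\beta$ in two situations. In the first, the measurement stage leaves untouched a fixed set of spins whose size is much larger than $\ln(TV)$, and is followed by unitary feedback on all spins. In the second, every site undergoes an imperfect measurement,
\begin{equation}
m_k^\dagger m_k\ge\alpha w_k\id
\label{imperfect}
\end{equation}
with fixed $\alpha>0$ and a probability distribution $w_k$, again followed by unitary feedback. Neither case requires decay of correlations.

One cannot obtain Eq.~\eqref{A} by a union bound over protocols, since a tree of cost $T$ can contain exponentially many independently chosen gates. We instead control individual branches, an idea used for product measurements in Refs.~\cite{GFE,YYS26}. Branch probabilities can be arbitrarily small, so we count \emph{normalized} branch operators, using a bound on sign patterns of polynomials. We then need only a lower bound on each branch, which allows us to discard its $R$ largest eigenvalues. For a fixed measurement on Scrooge-random states, the role of the postmeasurement entropy was identified in Ref.~\cite{MS}.

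\PRLsection{Optimized extractable work}
If the measurements remove nearly all the entropy, the equivalence can fail, as an example below shows. An upper bound nevertheless survives. Let
\begin{equation}
W_\rho^\opt=\Tr[H\rho]-\sum_{\bm k}P_{\bm k}\sum_jr_{\bm k,j}E_j
\end{equation}
be the work obtained from $\rho$ when the protocol is completed by the best unitary for each record, as in daemonic ergotropy~\cite{Francica}. Outside the same exceptional set,
\begin{equation}
W\le W_\rho^\opt+2J\log_2(TV^4)+cJ(1+V\delta_\rho).
\label{B}
\end{equation}
There is no condition on the measurements. For $\rho=\rho_\beta$, the excess over the canonical optimum is therefore $\mathcal O(\ln V)$ for polynomial circuits and $o(V)$ for all subexponential ones. The extensive gain of the GHZ state is unavailable to typical states.

\PRLsection{Information-thermodynamic inequality}
Outside the same set, we also have, for every $R$,
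\begin{equation}
\beta W\le I_\QC+D(\rho\Vert\rho_\beta)+\ln(1+R\|\rho_\beta\|)+\beta\Delta\varepsilon_R .
\label{C}
\end{equation}
Take $\rho=\rho_\beta$, $T\le e^{\gamma V}$ with $\gamma<a$, and $R=\lceil e^{(a+\gamma)V/2}\rceil$. Then
\begin{equation}
\beta W\le I_\QC+e^{-\Omega(V)} .
\end{equation}
The Sagawa--Ueda bound thus holds for a pure state known to the demon, even for exponentially large adaptive circuits.

The randomness in Eq.~\eqref{state} can also be supplied by the dynamics. If $H$ has no resonances, which is the case for generic local Hamiltonians~\cite{Lee}, Eqs.~\eqref{A}, \eqref{B}, and \eqref{C} hold for \emph{every} initial pure state at all but a fraction $e^{-TV}$ of times in the long-time limit. The reference $\rho$ is then the diagonal ensemble (see End Matter).

\PRLsection{Threshold for anomalous work extraction}
We next determine where the equivalence ends. Let $H$ have finite range on a cubic lattice with $V=L^d$. Assume that connected correlations of local observables in $\rho_\beta$ vanish at large distance, uniformly in $L$, as they do at high temperature~\cite{Kliesch}. Apply a fixed single-qubit measurement to every site, followed by unitary feedback. For each $\delta>0$, with probability tending to one,
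\begin{align}
\ln T\le S_\res-\delta V:&\quad W\simeq W_\ens,
\label{below}\\
\ln T\ge S_\res+\delta V:&\quad \sup W\simeq\Tr[H\rho_\beta]-E_1 .
\label{above}
\end{align}
The first line holds for every feedback of cost at most $T$, and the supremum in the second is over all such feedback. The proof is in Sec.~S3.

Since $S_\res=S(\rho_\beta)-I_\QC$, the acquired information has a second meaning besides bounding the work. On the exponential scale, each acquired bit halves the circuit size needed to exploit the purity of the state.

\PRLsection{Example}
Take the model of Ref.~\cite{NSH} at $\beta=0$, with $H=g\sum_j\sigma_j^3$ and
\begin{equation}
m_\pm=\frac{\id\pm\eta\sigma^3}{\sqrt{2(1+\eta^2)}},\qquad q=\frac{2\eta}{1+\eta^2}<1 .
\end{equation}
Each conditional qubit has eigenvalues $(1\pm q)/2$. Hence $S_\res=V\gamma_c$ with $\gamma_c=h_2[(1-q)/2]$, where $h_2$ is the binary entropy in nats. The canonical optimum is $gqV$ and is reached by on-site flips. For $T=e^{\gamma V}$, Eqs.~\eqref{below} and \eqref{above} give the optimal work from a typical state exactly:
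\begin{equation}
\lim_{V\to\infty}\frac{\sup W}{gV}=
\begin{cases}q,&0<\gamma<\gamma_c,\\ 1,&\gamma>\gamma_c .\end{cases}
\end{equation}

The same Hamiltonian shows why $F_R$ appears in Eq.~\eqref{A}. Let $\psi$ be Haar random, and measure $\sigma_j^3\sigma_{j+1}^3$ projectively on every bond of a chain. The record leaves a spin configuration and its reversal. The demon flips individual spins so that the one with the larger weight in $\psi$ becomes the ground state. Up to normalization, the two weights are independent exponential variables $x,y$, and the law of large numbers gives $W\simeq gV\,\mathbb E|x-y|/\mathbb E(x+y)=gV/2$. In the ensemble the weights are equal, so $W_\ens=0$. Here $F_2=1$ and the equivalence fails. Equation~\eqref{B} still holds, with $W_\ens^\opt=g(V-1)$.

\PRLsection{Repeated feedback on arbitrary MITE states}
For states that are not typical, locality remains necessary, but the restriction to one measurement does not. Consider a state in MITE on the length scale $L^s$, $0\le s<1$. Let round $i$ consist of measurements on disjoint regions of diameter at most $d_i$, followed by local evolution for a time $t_i$. Each operation may use earlier outcomes obtained within a distance $\ell_i$. Then $W\simeq W_\ens$ provided that
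\begin{equation}
\sum_i(d_i+\ell_i+t_i)=\mathcal O(L^s)
\label{budget}
\end{equation}
and that the number $n'$ of rounds with $t_i>0$ is $\mathcal O(L^s/\ln L)$ for $s>0$, or $\mathcal O(1)$ for $s=0$. The protocol of Ref.~\cite{NSH} is a case with $n'=2$. The proof iterates their light-cone argument (Sec.~S4).

\PRLsection{Conclusion and outlook}
We have shown that typical thermal pure states obey the laws of information thermodynamics without any restriction on communication, geometry, or the demon's knowledge. What limits the equivalence with the ensemble is the circuit size compared with the number of microstates left after the measurement. For on-site measurements and decaying correlations, the threshold is $e^{S-I_\QC}$.

Several questions remain. Our late-time statement gives no estimate of the waiting time, and it does not apply the canonical bounds to individual energy eigenstates. We have also determined the threshold only in terms of circuit size. Its value in terms of the duration of Hamiltonian control, and for general adaptive measurements, is open.

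\section{End Matter}

\PRLsection{Derivation of the three bounds}
For a positive operator $A$ with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, let $t_R(A)=\sum_{j>R}\lambda_j(A)$. Put $\hat H=(H-E_1)/\Delta$. In Sec.~S1, we prove that outside the exceptional set
\begin{equation}
\sum_{\bm k}\bra\psi K_{\bm k}^\dagger OK_{\bm k}\ket\psi\ge\sum_{\bm k}P_{\bm k}\,t_R(\rho_{\bm k}^{1/2}O\rho_{\bm k}^{1/2})-\varepsilon_R
\label{branch}
\end{equation}
for $O=\hat H$ and $O=\id-\hat H$. We also prove that the initial energies of $\psi$ and $\rho$ differ by at most $c\Delta\delta_\rho$, which we absorb into $\Delta\varepsilon_R$. The rest of the argument is deterministic and uses standard eigenvalue inequalities~\cite{Bhatia}.

Since $\rho_{\bm k}^{1/2}O\rho_{\bm k}^{1/2}\le\rho_{\bm k}$, we have
\begin{equation}
t_R(\rho_{\bm k}^{1/2}O\rho_{\bm k}^{1/2})\ge\Tr[O\rho_{\bm k}]-\sum_{j\le R}r_{\bm k,j}.
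\end{equation}
The two choices of $O$ bound the final energy from below and from above. This proves Eq.~\eqref{A}.

Next, let $\Pi$ project onto the $R$ leading eigenvectors of $\rho_{\bm k}^{1/2}\hat H\rho_{\bm k}^{1/2}$. Then
\begin{equation}
t_R(\rho_{\bm k}^{1/2}\hat H\rho_{\bm k}^{1/2})=\Tr[\hat H\tau],\quad\tau=\rho_{\bm k}^{1/2}(\id-\Pi)\rho_{\bm k}^{1/2}.
\end{equation}
The positive operator $\tau$ differs from $\rho_{\bm k}$ by an operator of rank at most $R$, so Weyl's inequality gives $\lambda_j(\tau)\ge r_{\bm k,j+R}$. Define $\bar E_j=E_j-E_1$ for $j\ge1$ and $\bar E_j=0$ for $j\le0$. The energy of $\tau$ is at least that of its passive rearrangement, so $\Delta\Tr[\hat H\tau]\ge\sum_jr_{\bm k,j}\bar E_{j-R}$. Equation~\eqref{branch} becomes
\begin{equation}
W\le\Tr[H\rho]-E_1-\sum_{\bm k}P_{\bm k}\sum_{j=1}^Nr_{\bm k,j}\bar E_{j-R}+\Delta\varepsilon_R .
\label{shift}
\end{equation}
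In words, knowledge of $\psi$ is worth at most $R$ additional ground levels.

To prove Eq.~\eqref{B}, let $R'\ge1$ be an integer. For $j>R'$ we have $r_{\bm k,j}\le1/R'$, and telescoping gives $\sum_j(\bar E_j-\bar E_{j-R})\le R\Delta$. Therefore
\begin{equation}
\sum_jr_{\bm k,j}(\bar E_j-\bar E_{j-R})\le\max_{j\le R'}\bar E_j+\frac{R\Delta}{R'} .
\end{equation}
Deleting all terms of $H$ that touch $n$ chosen sites changes $H$ by at most $Jn$ in norm and makes the lowest level at least $2^n$-fold degenerate. Hence $\bar E_{2^n}\le2Jn$, and the maximum is at most $2J\lceil\log_2R'\rceil$. Choosing $R=TV^3$ and $R'=TV^4$ in Eq.~\eqref{shift} gives Eq.~\eqref{B}.

To prove Eq.~\eqref{C}, put $\bar Z=\sum_{j=1}^Ne^{-\beta\bar E_j}=1/\|\rho_\beta\|$. The shifted levels $\bar E_{j-R}$ have partition function at most $R+\bar Z$. The Gibbs variational principle gives
\begin{equation}
\beta\sum_jr_{\bm k,j}\bar E_{j-R}\ge S(\rho_{\bm k})-\ln(R+\bar Z).
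\end{equation}
We insert this into Eq.~\eqref{shift}, together with
\begin{equation}
\beta(\Tr[H\rho]-E_1)=S(\rho)+D(\rho\Vert\rho_\beta)-\ln\bar Z,
\end{equation}
and obtain Eq.~\eqref{C}.

\PRLsection{Late-time states}
The no-resonance condition requires that integers $\nu_n$ with $\sum_n\nu_n=0$ and $\sum_n\nu_nE_n=0$ all vanish. For any pure state $\psi_0$, the state $e^{-iHt}\psi_0$ has the form~\eqref{state} in the energy basis, with $\rho=\sum_n|\braket{E_n|\psi_0}|^2\ket{E_n}\bra{E_n}$ and $|z_n|=1$. By the Kronecker--Weyl theorem, the relative phases are equidistributed in time, as used in Ref.~\cite{Mark}. Here $\delta_\rho=0$, and the exceptional set of Sec.~S1 is closed and invariant under a global phase. The upper density of times spent in it is therefore at most its probability, which is at most $e^{-TV}$.

\PRLsection{Controls generated by Hamiltonians}
Suppose that each branch contains at most $n_0$ evolutions of duration at most $t$. Each is generated by polynomially many bounded few-body terms with arbitrary positions and time dependence. Let $\mathcal J=\mathrm{poly}(V)$ be the sum of the bounds on their norms. Following Ref.~\cite{Poulin}, divide each evolution into $n\ge\mathcal Jt$ slices, and replace each slice by the product of the time-ordered exponentials of the individual terms. The two Dyson series agree to first order, so the error per evolution is at most $2(\mathcal Jt)^2/n$.

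We make the replacement in the first evolution of every branch, then in the second, and so on. For $n\ge2n_0(V\mathcal Jt)^2$, the isometry $\sum_{\bm k}\ket{\bm k}\otimes K_{\bm k}$ changes by at most $V^{-2}$ in norm. The joint state of the record and the system then changes by at most $2V^{-2}$ in trace norm. Hence $W$, $W_\rho$, $W_\rho^\opt$, and $F_R$ change by $o(1)$, and so does $I_\QC$ by continuity of the conditional entropy~\cite{Winter}. The new gates cost $e^{o(V)}$ if $n_0,t=e^{o(V)}$. Measurements on regions of diameter $\mathcal O(L^s)$ also cost $e^{o(V)}$ each. Our subexponential-cost statements therefore apply to these protocols, up to an additional $o(1)$ error.

\PRLsection{Summary of the operations and extractable work}
Table~\ref{tab} compares the regimes.

\begin{table*}
\caption{\label{tab}Work extractable from thermal pure states. The last two rows assume decaying thermal correlations.}
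\begin{ruledtabular}
\begin{tabular}{lll}
Initial state & Operations & Work\\
\colrule
Any MITE & One local measurement, nearby outcomes & $W\simeq W_\ens$~\cite{NSH}\\
Any MITE & Repeated local measurements, nearby outcomes & $W\simeq W_\ens$\\
Some MITE & Distant outcomes & $W>W_\ens^\opt$ extensively~\cite{NSH}\\
Typical & Any adaptive protocol, $T=e^{o(V)}$ & $W\le W_\ens^\opt+o(V)$, $\beta W\le I_\QC+o(1)$\\
Typical & Imperfect on-site measurement, $T=e^{o(V)}$ & $W\simeq W_\ens$\\
Typical & On-site measurement, $\ln T\le S-I_\QC-\delta V$ & $W\simeq W_\ens$\\
Typical & On-site measurement, $\ln T\ge S-I_\QC+\delta V$ & Ground-state energy reachable\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\clearpage
\onecolumngrid
\begin{center}{\bf\large Supplemental Material}\end{center}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section{S1. Derivation of the branch inequality}

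We prove Eq.~\eqref{branch}. Its left-hand side is nonnegative. If $R\ge N$, then $t_R=0$, and if $R<N\le T$, then $\varepsilon_R\ge1$. We may therefore assume $T,R<N$ in the first three subsections.

\subsection{Concentration for one operator}

Let $A\ge0$ be fixed, with $\|A\|\le\lambda$ and $\lambda>0$. Put $f=\|A^{1/2}z\|$, so that $\mathbb Ef^2=\Tr A$. A uniform phase can be written as $e^{2\pi i\Phi(\xi)}$, where $\xi$ is a standard real Gaussian and $\Phi$ is its distribution function. This map is $\sqrt{2\pi}$-Lipschitz. For both choices of $z_n$, $f$ is thus an $l$-Lipschitz function of independent standard real Gaussians, with $l=\sqrt{2\pi\lambda}$.

The Gaussian Poincar\'e and concentration inequalities~\cite{BLM} state that $\mathrm{Var}f\le l^2$ and $\Pr[\pm(f-\mathbb Ef)\ge x]\le e^{-x^2/2l^2}$. The first gives $\sqrt{\Tr A}-l\le\mathbb Ef\le\sqrt{\Tr A}$. For $u\ge1$ we have $l(1+\sqrt{2u})\le7\sqrt{\lambda u}$, so for each sign
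\begin{equation}
\Pr\left[\pm\big(\|A^{1/2}z\|-\sqrt{\Tr A}\big)\ge7\sqrt{\lambda u}\right]\le e^{-u}.
\label{conc}
\end{equation}
If $\Tr A\le1$, squaring shows that
\begin{equation}
\Pr\left[\bra zA\ket z\le\Tr A-14\sqrt{\lambda u}\right]\le e^{-u}.
\label{lower}
\end{equation}

\subsection{Counting normalized branches}

Fix $0\le O\le\id$. Let $K$ be any product of operators of total cost at most $T$, with $\Tr[K\rho K^\dagger]>0$. The factors need not be unitary or normalized. Define
\begin{equation}
A_K=\frac{\rho^{1/2}K^\dagger OK\rho^{1/2}}{\Tr[K\rho K^\dagger]},\qquad A_K\ge0,\quad\Tr A_K\le1 .
\end{equation}
We construct a set $\mathcal N_O$ of at most $e^{17TV}$ such operators that contains an element within distance $\sqrt2N^{-3}$ of every $A_K$.

There are at most $T/4$ factors, and hence at most $2^{VT/4}$ sequences of supports. Fix one sequence. The factors are described by $p=2T$ real variables, some of which may be unused. The real and imaginary parts of the entries of $A_K$ are $2N^2$ ratios $Q_\mu/Q\in[-1,1]$ of real polynomials of degree at most $T$, with common denominator $Q=\Tr[K\rho K^\dagger]$. Consider the polynomials
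\begin{equation}
Q_\mu-jN^{-4}Q,\qquad j\in\mathbb Z,\quad|j|\le N^4 .
\end{equation}
Their number $m$ satisfies $p\le m\le6N^6$. If they have the same signs at two points with $Q>0$, each ratio differs by at most $N^{-4}$ between these points. The two operators then differ by at most $\sqrt2N^{-3}$ in Hilbert--Schmidt norm, and hence in operator norm.

Warren's theorem~\cite{Warren}, in the form given in Ref.~\cite{GJ}, states that $m\ge p$ polynomials of degree at most $T$ in $p$ real variables realize at most $(8eTm/p)^p$ sign patterns in $\{-,0,+\}^m$. We choose one operator for each pattern that occurs with $Q>0$, and for each sequence of supports. This gives
\begin{equation}
|\mathcal N_O|\le2^{VT/4}(24eN^6)^{2T}\le e^{17TV}.
\end{equation}
The set $\mathcal N_O$ does not depend on $z$.

\subsection{Lower bound for all branches}

For $A'\in\mathcal N_O$, let $A'_R$ be $A'$ with its $R$ largest eigenvalues set to zero. Then $0\le A'_R\le A'$, $\|A'_R\|\le1/R$, and $\Tr A'_R=t_R(A')$. Put $u=20TV$. We apply Eq.~\eqref{lower} to $A'_R$ for all $A'\in\mathcal N_O$, all $R<N$, and $O\in\{\hat H,\id-\hat H\}$. We also apply Eq.~\eqref{conc} to $A=\id$. The union of the bad events has probability at most
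\begin{equation}
(2Ne^{17TV}+1)e^{-20TV}\le e^{-TV}.
\end{equation}
This union is closed and invariant under a global phase of $z$. Outside it, $\|z\|^2\le2N+98u\le cNV$.

Given $K$, let $A'$ be a nearest element of $\mathcal N_O$. Weyl's inequality gives $|t_R(A_K)-t_R(A')|\le\sqrt2N^{-2}$. Therefore
\begin{align}
\bra zA_K\ket z&\ge\bra zA'_R\ket z-\sqrt2N^{-3}\|z\|^2\notag\\
&\ge t_R(A_K)-14\sqrt{20TV/R}-cVN^{-2}\notag\\
&\ge t_R(A_K)-c\sqrt{TV/R},
\label{each}
\end{align}
where the last step uses $VN^{-2}\le N^{-1}\le\sqrt{TV/R}$.

Now take any protocol of cost at most $T$, possibly depending on $z$. Equation~\eqref{each} holds for each of its branches with $P_{\bm k}>0$. The operators $A_{K_{\bm k}}$, $O^{1/2}\rho_{\bm k}O^{1/2}$, and $\rho_{\bm k}^{1/2}O\rho_{\bm k}^{1/2}$ have the same spectrum. We multiply Eq.~\eqref{each} by $P_{\bm k}$ and sum. Since $\sum_{\bm k}P_{\bm k}=1$, the error does not grow with the number of branches. With $\ket\phi=\rho^{1/2}\ket z$, we obtain
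\begin{equation}
\sum_{\bm k}\bra\phi K_{\bm k}^\dagger OK_{\bm k}\ket\phi\ge\sum_{\bm k}P_{\bm k}\,t_R(\rho_{\bm k}^{1/2}O\rho_{\bm k}^{1/2})-c\sqrt{TV/R}.
\label{unnorm}
\end{equation}

\subsection{Normalization and initial energy}

For random phases in a common eigenbasis of $\rho$ and $H$, $\phi$ is normalized and has energy $\Tr[H\rho]$ exactly. Otherwise, apply Eq.~\eqref{conc} to $A=\rho^{1/2}G\rho^{1/2}$, with $\lambda=\|\rho\|$ and $u=\|\rho\|^{-1/2}$. For any fixed $0\le G\le\id$, this gives
\begin{equation}
|\bra\phi G\ket\phi-\Tr[G\rho]|\le63\|\rho\|^{1/4}
\label{fixed}
\end{equation}
except with probability $2\exp(-\|\rho\|^{-1/2})$. We use this for $G=\id$ and $G=\hat H$. For \emph{every} $0\le G\le\id$,
\begin{equation}
|\bra\psi G\ket\psi-\bra\phi G\ket\phi|\le\big|1-\|\phi\|^2\big|\le63\|\rho\|^{1/4}.
\end{equation}
Taking $G=\sum_{\bm k}K_{\bm k}^\dagger OK_{\bm k}$ turns Eq.~\eqref{unnorm} into Eq.~\eqref{branch}. Taking $G=\hat H$ bounds the difference of initial energies. Together with the End Matter, this proves the following.

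\begin{theorem}[Adaptive demons that know the state]
Let $\sum_{X\ni j}\|h_X\|\le J$ for all $j$, let $\rho$ be any density operator, and let $T\ge1$ be an integer. Draw $\psi$ according to Eq.~\eqref{state}. Except with the probability in Eq.~\eqref{prob}, the bounds \eqref{A}, \eqref{B}, and \eqref{C} hold simultaneously for all protocols of cost at most $T$, all integers $R\ge1$, and all $\beta\ge0$.
\end{theorem}

\section{S2. Residual entropy of the canonical state}

\subsection{Depolarizing noise as a probe}

Let $\mathcal A$ be a set of sites and $0<x\le1/2$. Let $\mathcal D$ apply the channel $\tau\mapsto(1-2x)\tau+x\id\Tr\tau$ to each site of $\mathcal A$. Equivalently, each nontrivial Pauli operator acts with probability $x/2$ per site. A Pauli string of weight $w$ changes the energy by at most $2Jw$. Moreover, the minimal output entropy of a depolarizing channel is additive under tensor product with any other channel~\cite{King}. Every state $\tau$ of the $V$ qubits therefore satisfies
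\begin{equation}
|\Tr[H\mathcal D(\tau)]-\Tr[H\tau]|\le3Jx|\mathcal A|,\qquad S(\mathcal D(\tau))\ge|\mathcal A|\,h_2(x).
\label{noise}
\end{equation}
Let $\mathcal A$ contain all sites, and use $\mathcal D$ applied to a ground state as a trial state in the Gibbs variational principle. This gives $\ln\bar Z\ge V[h_2(x)-3\beta Jx]$. The choice $x=1/(1+e^{3\beta J})$ proves Eq.~\eqref{purity}.

\subsection{Measurements that leave some spins untouched}

Let $\rho=\rho_\beta$, and let all $K_{\bm k}$ act outside $\mathcal A$. Unitaries applied afterward do not change $F_R$. Define $\Gamma(\tau)=S(\mathcal D(\tau))-S(\tau)\ge0$. This is the Holevo information of the ensemble of Pauli-conjugated copies of $\tau$, so it cannot increase under a channel acting outside $\mathcal A$. For the joint state $\omega=\sum_{\bm k}P_{\bm k}\ket{\bm k}\bra{\bm k}\otimes\rho_{\bm k}$, the variational principle and Eq.~\eqref{noise} give
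\begin{equation}
\Gamma(\omega)\le\Gamma(\rho_\beta)\le\beta\Tr[H(\mathcal D(\rho_\beta)-\rho_\beta)]\le3\beta Jx|\mathcal A| .
\end{equation}
Write $\omega=F_R\,\omega_1+(1-F_R)\omega_2$, where the state $\omega_1$ collects the $R$ leading eigenvalues of each branch. Concavity of the entropy, the bound $\ln2$ on the entropy of mixing, and $\Gamma(\omega_2)\ge0$ imply $\Gamma(\omega)\ge F_R\Gamma(\omega_1)-\ln2$. Each branch of $\omega_1$ has entropy at most $\ln R$ before the noise and at least $|\mathcal A|h_2(x)$ after it. Hence
\begin{equation}
F_R\le\frac{3\beta Jx|\mathcal A|+\ln2}{|\mathcal A|h_2(x)-\ln R}
\label{FR}
\end{equation}
whenever the denominator is positive. If $|\mathcal A|\to\infty$ and $\ln R=o(|\mathcal A|)$, then $\limsup F_R\le3\beta Jx/h_2(x)$. Letting $x\to0$ shows that $F_R\to0$.

\subsection{Imperfect measurements on all spins}

Under Eq.~\eqref{imperfect}, we may take $\alpha<1$ and write $m_k^\dagger m_k=\alpha w_k\id+(1-\alpha)f_k$, where $f_k\ge0$ and $\sum_kf_k=\id$. Let $\|\cdot\|_{(R)}$ be the Ky Fan norm, the sum of the $R$ largest singular values. Then
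\begin{equation}
F_R=\sum_{\bm k}\Big\|\rho^{1/2}\Big(\bigotimes_jm_{k_j}^\dagger m_{k_j}\Big)\rho^{1/2}\Big\|_{(R)}\le\sum_{\mathcal A}\alpha^{|\mathcal A|}(1-\alpha)^{V-|\mathcal A|}F_R(\mathcal A).
\end{equation}
Here, $F_R(\mathcal A)$ belongs to the measurement $\{f_k^{1/2}\}$ on each site outside $\mathcal A$. The inequality follows by expanding the product, using the triangle inequality, and summing the weights $w_{k_j}$ for $j\in\mathcal A$. The total weight of sets with $|\mathcal A|<\alpha V/2$ tends to zero, and Eq.~\eqref{FR} applies uniformly to the others. Thus $F_R\to0$ whenever $\ln R=o(V)$. Equation~\eqref{A} with $R=TV^3$ now gives the next theorem.

\begin{theorem}[Equivalence at every temperature]
Let $\rho=\rho_\beta$ and $T=e^{o(V)}$. Suppose that the measurement stage is an on-site measurement satisfying Eq.~\eqref{imperfect}, or that it acts outside a record-independent set $\mathcal A$ with $\ln(TV)=o(|\mathcal A|)$. With probability tending to one, $W\simeq W_\ens$ uniformly over all subsequent unitary feedback of total cost at most $T$.
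\end{theorem}

\section{S3. Derivation of the threshold}

We take $\rho=\rho_\beta$, a finite-range $H$ with decaying correlations, and $M_{\bm k}=\bigotimes_jm_{k_j}$. In this section, $\rho_{\bm k}$ is the state before feedback, which has the same spectrum as the state after it.

\subsection{A typical subspace with a simple basis}

We adapt Schumacher compression~\cite{Schumacher} to the conditional states. Partition the lattice into boxes $B$ of side $b$, with smaller boxes at the boundary. The sum $H_\partial$ of terms joining different boxes has norm $\mathcal O(V/b)$, and the number of boxes is also $\mathcal O(V/b)$. Let $\Lambda(\tau)=\sum_k\ket k\bra k\otimes m_k\tau m_k^\dagger$ and $\omega=\Lambda^{\otimes V}(\rho)$. Subscripts $B$ denote marginals.

The variational principle with trial state $\bigotimes_B\rho_B$ gives the thermal area law~\cite{Wolf}, $D(\rho\Vert\bigotimes_B\rho_B)\le2\beta\|H_\partial\|$. By data processing, $\sum_BS(\omega_B)-S(\omega)\le2\beta\|H_\partial\|$. The Shannon entropy of the record is at most the sum of the entropies of its parts $\bm k_B$. Subtracting these entropies, we find
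\begin{equation}
\sum_B\sum_{\bm k_B}P_{\bm k_B}S(\rho_{B|\bm k_B})\le S_\res+2\beta\|H_\partial\|,
\label{area}
\end{equation}
where $\rho_{B|\bm k_B}$ is the state of $B$ conditioned only on its own outcomes.

Define
\begin{equation}
\tau_{B|\bm k_B}=\tfrac12\big(\rho_{B|\bm k_B}+2^{-|B|}\id\big),\qquad\Xi_B=-\sum_{\bm k_B}\ket{\bm k_B}\bra{\bm k_B}\otimes\ln\tau_{B|\bm k_B}.
\end{equation}
Then $0\le\Xi_B\le(|B|+1)\ln2$. The mean of $\Xi=\sum_B\Xi_B$ in $\omega$ exceeds the left-hand side of Eq.~\eqref{area} by at most $\ln2$ per box. Given $\epsilon>0$, we can thus fix $b$ so that this mean is at most $S_\res+\epsilon V/2$ for large $L$. For $B\ne B'$, the covariance of $\Xi_B$ and $\Xi_{B'}$ in $\omega$ equals that of their images under the adjoint of $\Lambda^{\otimes V}$ in $\rho$. These images are bounded operators on $B$ and $B'$. Decay of correlations therefore gives $\mathrm{Var}\,\Xi=o(V^2)$.

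Let $\Pi_{\bm k}$ project onto the eigenvectors of the state $\bigotimes_B\tau_{B|\bm k_B}$ with eigenvalue at least $e^{-S_\res-\epsilon V}$. Normalization of this state and Chebyshev's inequality give
\begin{equation}
\Tr\Pi_{\bm k}\le R':=\lfloor e^{S_\res+\epsilon V}\rfloor,\qquad\sum_{\bm k}P_{\bm k}\Tr[\Pi_{\bm k}\rho_{\bm k}]\to1 .
\label{typ}
\end{equation}
The range of $\Pi_{\bm k}$ is spanned by vectors of an orthonormal basis that is a product over boxes.

\subsection{Below the threshold}

We may assume $S_\res\ge\delta V$, since otherwise there is no protocol to consider. Put $R=\lfloor e^{S_\res-\delta V/2}\rfloor$. Equation~\eqref{typ} implies $F_{R'}\to1$. Divide the eigenvalues of each $\rho_{\bm k}$ into the groups $j\le R$, $R<j\le R'$, and $j>R'$. Bounding the entropy of each group by the logarithm of its size gives
\begin{equation}
S_\res\le F_R\ln R+(1-F_R)\ln R'+(1-F_{R'})V\ln2+\ln3 .
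\end{equation}
It follows that $F_R\le2\epsilon/\delta+o(1)$. Since $\epsilon$ is arbitrary, $F_R\to0$. For $T=\lfloor e^{S_\res-\delta V}\rfloor$, we also have $\varepsilon_R\to0$. Equation~\eqref{A} then proves Eq.~\eqref{below}.

\subsection{Above the threshold}

Take $\epsilon=\delta/2$. The operator $G=\sum_{\bm k}M_{\bm k}^\dagger(\id-\Pi_{\bm k})M_{\bm k}$ does not depend on $\psi$ and satisfies $0\le G\le\id$ and $\Tr[G\rho]\to0$. By Eq.~\eqref{fixed}, $\bra\psi G\ket\psi=o(1)$ with probability tending to one.

For the record $\bm k$, the feedback $U_{\bm k}$ has three stages.
\begin{enumerate}
\item A unitary on each box maps the eigenbasis of $\tau_{B|\bm k_B}$ to the computational basis, at total cost $\mathcal O(V)$. The vector $\Pi_{\bm k}M_{\bm k}\ket\psi$ now has at most $R'$ nonzero components, all known to the demon.
\item At most $R'$ two-level unitaries map this vector to a multiple of $\ket{0\cdots0}$. Each is a product of $\mathrm{poly}(V)$ two-qubit gates, without ancillas~\cite{Barenco}.
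\item Unitaries on boxes of side $\lceil\sqrt L\rceil$ prepare the product $\ket\Omega$ of the ground states of these boxes. This costs $e^{\mathcal O(\sqrt V)}$. Only terms between boxes are neglected, so $\bra\Omega H\ket\Omega-E_1=\mathcal O(V/\sqrt L)$.
\end{enumerate}
The total cost is at most $e^{S_\res+\delta V}$ for large $V$. Splitting $M_{\bm k}\ket\psi$ with $\Pi_{\bm k}$ and using $\|v+w\|^2\le2\|v\|^2+2\|w\|^2$, we obtain
\begin{equation}
\sum_{\bm k}\big\|(H-E_1)^{1/2}U_{\bm k}M_{\bm k}\psi\big\|^2\le2\big(\bra\Omega H\ket\Omega-E_1\big)+2\Delta\bra\psi G\ket\psi=o(V).
\end{equation}
No protocol ends below $E_1$, and the initial energy is $\Tr[H\rho_\beta]+o(V)$. This proves Eq.~\eqref{above}.

\begin{theorem}[Sharp threshold]
Let $H$ have finite range, and let the connected correlations of local observables in $\rho_\beta$ vanish at large distance, uniformly in $L$. Consider a fixed on-site measurement followed by unitary feedback. For every $\delta>0$, Eqs.~\eqref{below} and \eqref{above} hold with probability tending to one, with $S_\res=S(\rho_\beta)-I_\QC$.
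\end{theorem}

Above the threshold, the equivalence therefore fails whenever $W_\ens^\opt$ is extensively smaller than $\Tr[H\rho_\beta]-E_1$, as in the example of the main text.

\section{S4. Repeated local feedback on MITE states}

Here $H$ and the control Hamiltonians have uniformly bounded range and local strength, and the measurement regions are fixed in advance. MITE on the scale $L^s$ means that the reduced states approach those of $\rho_\beta$ in trace norm, uniformly over balls of radius $\mathcal O(L^s)$.

Let $\Omega^r$ be the $r$-neighborhood of a set $\Omega$. Call an operator-valued function $G(\bm k)$ of the record $\Omega$-local if it is supported on $\Omega$ and depends only on outcomes from regions that meet $\Omega$. We start from $G=h_X$ and pass through the rounds backward.

\emph{Evolution.} By the Lieb--Robinson bound~\cite{LR,BK}, there are constants $v,\kappa,C$ with the following property. Keeping only the Hamiltonian terms inside $\Omega'=\Omega^{vt_i+b}$ changes the evolved $G(\bm k)$ by at most $C\|G(\bm k)\|\,|\Omega'|^2e^{-\kappa b}$. The truncated operator is $\Omega^{vt_i+b+\ell_i}$-local. This step is omitted if $t_i=0$.

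\emph{Measurement.} We conjugate an $\Omega$-local $G$ with the measurement operators of round $i$ and sum over their outcomes. A region disjoint from $\Omega$ drops out by completeness, because $G$ commutes with its operators and does not depend on its outcome. The result is $\Omega^{d_i+\ell_i}$-local.

Neither step increases $\max_{\bm k}\|G(\bm k)\|$, so the errors add. Thus $\sum_{\bm k}K_{\bm k}^\dagger h_XK_{\bm k}$ lies within
\begin{equation}
C'\|h_X\|\,n'(1+r)^{2d}e^{-\kappa b},\qquad r=\sum_i(d_i+2\ell_i+vt_i)+n'b,
\end{equation}
of an operator of norm at most $\|h_X\|$ supported on $X^r$. For $s>0$, choose $b$ to be a large multiple of $\ln L$. Then $r=\mathcal O(L^s)$ and the error is $o(1)\|h_X\|$. For $s=0$, a large constant $b$ makes the error an arbitrarily small multiple of $\|h_X\|$, with $r$ independent of $L$. We apply MITE to the approximating operators and to the initial energy, and sum over $X$ using $\sum_X\|h_X\|\le JV$.

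\begin{theorem}[Repeated local feedback]
Let the initial state be in MITE on the scale $L^s$, $0\le s<1$. Suppose that Eq.~\eqref{budget} holds, with $n'=\mathcal O(L^s/\ln L)$ for $s>0$ or $n'=\mathcal O(1)$ for $s=0$. Then $W\simeq W_\ens$.
\end{theorem}

\end{document}
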